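# Rotational spectrum of a molecular ion in a dense Bose-Einstein condensate without a short-range cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the rotational spectrum of a pinned molecular ion in a dense Bose-Einstein condensate to all orders in the atom-ion potential and in the number of bath excitations. The molecular core is described by its multichannel scattering matrix, so no cutoff is needed and rotational quenching is included. We prove that in the high-density mean-field limit each line from the rotational ground state is a Lorentzian, with half-width $\gamma$ and rotational Lamb shift $\Delta$ given by $\gamma+i\Delta=\nu(1-\eta)$. Here $\eta$ is a two-body amplitude and $\nu$ is the flux of atoms into the core. For every spherically symmetric stationary Gross-Pitaevskii state we show that $\nu$ is at least half the Langevin rate. For CN$^-$ in rubidium and strontium at $10^{15}$ cm$^{-3}$ this gives $\nu/2\pi>100$ kHz, far above the few-kHz scale predicted with truncated potentials.

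*Introduction.* Trapped molecular ions can now be followed through individual rotationally inelastic collisions [1], and single ions can be placed inside quantum-degenerate gases [2]. Together, these techniques offer a way to watch one quantum rotor exchange angular momentum with a superfluid. The standard description of this process is the angulon, a rotor dressed by phonons [3].

Midya, Tomza, Schmidt, and Lemeshko [4] applied that description to CN$^-$ in Bose-Einstein condensates (BECs) of $^{87}$Rb and $^{84}$Sr, at densities from $10^{12}$ to $5\times10^{15}$ cm$^{-3}$. They cut off the inner part of *ab initio* potentials, kept the coupling linear in the phonon operators, and used a one-phonon ansatz. They predicted rotational Lamb shifts of a few kHz.

The linear-coupling model has since been treated by diagrammatic Monte Carlo [5] and improved variational states [6], and applied to rotational cooling [7] and driven rotors [8]. Dome *et al.* [9] included the bilinear terms numerically, with up to two excitations, for Gaussian potentials in an ideal gas. Ions without internal structure have been studied by mean-field, diagrammatic, and Monte Carlo methods [10, 11], and a static structureless impurity in an ideal BEC is exactly solvable [12]. To our knowledge, there is no controlled result for a rotor in an interacting condensate whose anisotropic potential is, as for CN$^-$, thousands of times deeper than the rotational constant.

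Here we obtain such a result. The atoms of a condensate are at rest far from the ion, but near it they form a standing wave of fast incoming and outgoing atoms. At high density the rotor loses its coherence before an outgoing atom can return, and this makes the problem solvable. The resulting line has the form familiar from the impact theory of pressure broadening [13]. That theory concerns a dilute thermal gas and uses the physical scattering matrix. The present law holds at zero temperature and high density, and it uses the short-range scattering matrix and the flux of the standing wave.

*The molecular ion as a boundary condition.* As in Ref. [4], we neglect spins and the translational motion of the ion, and set $\hbar=1$. An atom of mass $m_b$ feels the potential $-C_4/r^4$, which defines

$$R_*=\sqrt{2m_bC_4},\qquad E_*=\frac{1}{2m_bR_*^2}.$$

We use these as units unless $m_b$ or $R_*$ is written explicitly.

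Rotation couples to the atom only inside a core of radius $r_0\approx60$ a.u. Outside it, $C_4/r^4$ is smaller than the rotational splitting $2B$. The round-trip phase due to the anisotropic tail $\Delta C_6/r^6$ is of order $R_*\Delta C_6/(3C_4r_0^3)<0.3$ for the coefficients of Ref. [4]. Since $r_0/R_*\approx0.01$, we replace the core by an energy-independent boundary condition, as in quantum-defect theory [14, 15]. This assumes that no narrow Feshbach resonance lies within the line.

Let $h=-\nabla^2-r^{-4}+U(r)$, where $U$ is a smooth trap. Consider functions $\psi$ with finitely many partial waves for which $\psi$ and $h\psi$ are square integrable. As $r\to0$ they behave as

$$\psi\simeq\frac{1}{\sqrt2}\left[\alpha(\hat{\mathbf r})\,e^{i/r}+\beta(\hat{\mathbf r})\,e^{-i/r}\right],$$

and integration by parts gives

$$\langle\psi|h\psi'\rangle-\langle h\psi|\psi'\rangle=-i\left(\langle\alpha|\alpha'\rangle-\langle\beta|\beta'\rangle\right).\tag{1}$$

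Thus $\|\alpha\|^2$ and $\|\beta\|^2$ are the incoming and outgoing fluxes. When the rotor is in level $j$, the core imposes

$$\beta=\hat S_j\,\alpha.\tag{2}$$

The matrix $\hat S_j$ acts on the $2j+1$ rotor states and on the partial waves $|\ell\mu\rangle$ of the atom. It commutes with rotations and parity, satisfies $\|\hat S_j\|\le1$, and is otherwise arbitrary. It contains the whole short-range potential surface, including virtual excitation of higher levels. Its departure from unitarity describes quenching to lower levels, which ejects an atom with energy at least $2B$.

For an incoming $s$ wave we define the rotor operators $K^j_{\ell\mu}=\langle\ell\mu|\hat S_j|00\rangle$, which vanish for $\ell>2j$. By rotational invariance $K^j_{00}$ is a number $s_j$. The ground level cannot be quenched, so $|s_0|=1$. We write

$$\eta=s_j/s_0,\qquad|\eta|\le1.$$

Omitting the free rotational energy, the many-body Hamiltonian for level $j$ is

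$$H_j=\sum_a h_a+\frac1N\sum_{a<b}v(\mathbf r_a-\mathbf r_b),\tag{3}$$

with Eq. (2) imposed on every atom. Here $N$ is the mean atom number and $v$ is any bounded real pair potential. The limit $N\to\infty$ is the usual mean-field limit. In terms of the density $n$ and the boson scattering length $a_{bb}$, it means $nR_*^3\to\infty$ at fixed $na_{bb}R_*^2$. Even for $v=0$ this is a many-body problem, since the matrices $\hat S_j$ of different atoms act on the same rotor and do not commute.

We define $H_j$ first on finite sums of product functions obeying Eq. (2). By Eq. (1) it is dissipative there, so it has an extension generating a contraction semigroup $e^{-iH_jt}$ [16]. Different extensions describe what happens when two atoms are in the core at once. Our result holds for all of them.

*Rotor dynamics in a dense condensate.* Let $W(\psi)=\exp[b^\dagger(\psi)-b(\psi)]$ be the displacement operator. We take the initial state of the gas to be

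$$|\Psi\rangle=W(\sqrt N\varphi)|\Phi\rangle.$$

The normalized orbital $\varphi$ is spherically symmetric, has square-integrable $h\varphi$, and obeys Eq. (2) for $j=0$. The vector $|\Phi\rangle$ is any normalized $N$-independent state, for example a Bogoliubov vacuum describing quantum depletion. With a choice of global phase, the amplitudes of $\sqrt N\varphi$ are

$$\alpha=\sqrt\nu\,Y_{00},\qquad\beta=s_0\alpha,\qquad\nu=N\nu_1,$$

and we assume $\nu_1>0$.

Our main result is the following. Let $O$ be any rotor operator from level $j$ to level $j'$. Then, for every fixed $\tau=\nu t\ge0$,

$$\lim_{N\to\infty}\langle\Psi|\,(e^{-iH_{j'}t})^\dagger\,O\,e^{-iH_jt}\,|\Psi\rangle=e^{\tau(\mathcal K-1)}(O),\qquad\mathcal K(O)=\sum_{\ell\mu}K^{j'\dagger}_{\ell\mu}\,O\,K^j_{\ell\mu}.\tag{4}$$

The proof has five steps. It uses Hepp's coherent-state method [17] to reduce Eq. (3) to atoms passing the rotor on a one-way line, a model known from quantum stochastic calculus [18].

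(i) *Unfolding the radial motion.* An atom at radius $r$ reaches the core in a time $r^3/6$. We label incoming atoms by $y=-r^3/6$ and outgoing atoms by $y=r^3/6$. Let $f(y,\hat{\mathbf r})$ have compact support and finitely many partial waves, and be smooth on each closed half-line. Define

$$If=\frac1{\sqrt2}\sum_\pm e^{\pm i/r}\,e^{\pm iL^2r/2}f(\mp r^3/6),$$

where $L^2=\ell(\ell+1)$. This function has amplitudes $\alpha=f(0^-)$ and $\beta=f(0^+)$.

Let $\nabla_r^2$ be the radial Laplacian. For any $g$,

$$(-\nabla_r^2-r^{-4})\,e^{\pm i/r}g=e^{\pm i/r}\left(\pm2ir^{-2}\partial_rg-\nabla_r^2g\right).$$

The factor $e^{\pm iL^2r/2}$ cancels the centrifugal term, and we obtain

$$(h-U)\,If=I(-i\partial_yf)-\frac1{\sqrt2}\sum_\pm e^{\pm i/r}\,\nabla_r^2\!\left[e^{\pm iL^2r/2}f(\mp r^3/6)\right].\tag{5}$$

Now let $I_Nf$ be the image under $I$ of $\sqrt Nf(Ny)$. It is supported in $r=O(N^{-1/3})$ and its envelope varies on that scale. The last term in Eq. (5) therefore has norm $O(N^{2/3})$. If $f_s$ satisfies $\partial_sf_s=-\partial_yf_s$ on each half-line, then

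$$\|(i\partial_t-h)\,I_Nf_{Nt}\|=O(N^{2/3}).\tag{6}$$

Moreover,

$$\langle I_Nf|I_Nf'\rangle\to\langle f|f'\rangle.\tag{7}$$

Indeed, the diagonal terms give the right-hand side because $r^2dr=2|dy|$. The cross terms contain $\exp(\pm2iN^{1/3}/\tilde r)$, with $\tilde r=N^{1/3}r$, and vanish by the Riemann-Lebesgue lemma.

(ii) *Separating the bulk.* Put $T=\tau/\nu_1$, so that the final time is $T/N$. Choose a smooth, compactly supported $\chi$ equal to one on $[-T-1,1]$, and set

$$f^c_s(y)=\sqrt{\nu_1}\,\chi(y-s)\,Y_{00}\times\begin{cases}1,&y<0,\\ s_0,&y>0.\end{cases}$$

For $0\le t\le T/N$, the function $\psi_c(t)=I_Nf^c_{Nt}$ has the same amplitudes as $\sqrt N\varphi$. Hence the bulk part $\psi_b(t)=\sqrt N\varphi-\psi_c(t)$ has $\alpha=\beta=0$. By Eq. (6) and $\|h\sqrt N\varphi\|=O(N^{1/2})$, its residual $R=(i\partial_t-h)\psi_b$ has norm $O(N^{2/3})$. Up to a phase,

$$|\Psi\rangle=W(\psi_b(0))\,W(\psi_c(0))\,|\Phi\rangle.$$

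(iii) *One atom at a time.* For $s$-wave atoms on the line, define an evolution $\mathcal U_j(s)$ as follows. Translate every atom by $s$. Then apply $\hat S_j$ to the rotor and each atom that has crossed $y=0$, in the order of crossing. This map is a contraction.

The coherent state $|f^c_0\rangle$ on the line does not depend on $N$. Approximate it within $\epsilon$ by a finite sum of symmetrized products of smooth packets. In each product, the packets can be supported in pairwise disjoint intervals that avoid $y=0$, because the sets $y_a=y_b$ and $y_a=0$ have measure zero. Likewise, approximate $|\Phi\rangle$ within $\epsilon$ by a finite sum of products of smooth functions with finitely many partial waves and compact support away from the ion.

Construct $\Xi_j(t)$ by evolving the first approximation and an initial rotor state with $\mathcal U_j(Nt)$, mapping each atom with $I_N$, and adding the atoms of the second approximation unchanged. For large $N$ the two groups of atoms have disjoint supports.

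Inner products between coherent states and finite product states are explicit continuous functions of one-atom inner products. Equation (7) therefore shows that $\Xi_j(0)$ approximates $W(\psi_c(0))|\Phi\rangle$, times the rotor state, within $O(\epsilon)$ as $N\to\infty$.

In each product at most one packet touches $y=0$ at any time. Thus $\Xi_j(t)$ obeys Eq. (2) exactly for every atom. So does $W(\psi_b)\Xi_j$, since $\psi_b$ has vanishing amplitudes.

(iv) *The error.* On these states, displacement of the field operators gives

$$W(\psi_b)^\dagger(i\partial_t-H_j)W(\psi_b)=i\partial_t-\sum_ah_a+b^\dagger(R)+b(R)-V'+c(t).\tag{8}$$

No boundary term arises, by Eq. (1). The number $c(t)$ is real and independent of $j$. The operator $V'$ is the displaced pair interaction with its constant term removed.

Since $v$ is bounded and $\|\psi_b\|=O(N^{1/2})$, the terms of $V'$ of degree $k=1,\dots,4$ in the field operators are $O(N^{1-k/2})$ on states with boundedly many atoms. With Eq. (6) and the bound on $R$, it follows that

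$$e^{i\int_0^tc}\;W(\psi_b(t))\,\Xi_j(t)$$

solves the Schrödinger equation up to a residual of norm $O(N^{2/3})$. The exact evolution is a contraction and lasts a time $T/N$. By Duhamel's formula, the accumulated error is $O(N^{-1/3})$ at fixed $\epsilon$.

The phase and $W(\psi_b)$ are the same for $j$ and $j'$, so they cancel in Eq. (4). Letting $N\to\infty$ with the help of Eq. (7), and then $\epsilon\to0$, the left-hand side of Eq. (4) becomes

$$\langle f^c_0|\,\mathcal U_{j'}(T)^\dagger\,O\,\mathcal U_j(T)\,|f^c_0\rangle.$$

(v) *Summing the collisions.* In $|f^c_0\rangle$, the number of atoms in $[-T,0]$ is Poisson distributed with mean $\nu_1T=\tau$. Each of them arrives in the $s$ wave and meets the rotor once. Summing over its outgoing partial wave applies $\mathcal K$ once. The matrix element is therefore $e^{-\tau}\sum_k\tau^k\mathcal K^k(O)/k!$, which proves Eq. (4).

*Rotational Lamb shift and linewidth.* For a transition $0\to j$ we set $j'=0$. The only nonzero $K^0_{\ell\mu}$ is then $s_0$, so $\mathcal K(O)=\eta O$. The normalized Ramsey signal tends to $S(t)=e^{-(1-\eta)\nu t}$, and the spectral function is

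$$A(\omega)=\frac1\pi\,\frac{\gamma}{(\omega-\Delta)^2+\gamma^2},\qquad\gamma+i\Delta=\nu\,(1-\eta).\tag{9}$$

Here $\omega$ is measured from $Bj(j+1)$. Since $|S|\le1$ for all $N$, the spectrum converges after Lorentzian smoothing over any fixed fraction of $\nu$.

The state of the gas enters Eq. (9) only through $\nu$. The ratio $\Delta/\gamma$ is therefore independent of density. Let $P=1-|\eta|^2$ be the probability that an $s$-wave atom is either scattered into another partial wave or quenches the rotor. From $|\eta|\le1$ we obtain

$$\gamma\ge\frac{\Delta^2}{2\nu},\qquad\gamma\ge\frac{P\nu}{2}.\tag{10}$$

A Lamb shift is thus always accompanied by a width, even for purely elastic scattering.

Equation (4) also gives the transfer of angular momentum to the bath. For $j=j'=1$ the outgoing atom has $\ell=0$ or $2$; let $s_d$ be the $d$-wave amplitude. When $j=1$ and $\ell=2$ are coupled to total angular momentum one, the projection theorem gives the rotor a fraction $(2+2-6)/4=-1/2$ of the total. Hence

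$$\mathcal K(1)=|s_1|^2+|s_d|^2,\qquad\mathcal K(\hat J_z)=\left(|s_1|^2-\tfrac12|s_d|^2\right)\hat J_z.$$

The orientation of the ions that remain in $j=1$ decays at the rate $\tfrac32\nu|s_d|^2$.

*A lower bound on the flux.* The cutoffs of Ref. [4] rest on the argument that quantum reflection keeps the atoms out of the core. We now show that the flux into the core cannot be small.

For a cloud much larger than $R_*$ and the healing length, we describe the condensate by the Gross-Pitaevskii equation with bulk density $n$. Write its wave function as $\sqrt n\,w(x)$, with $x=R_*/r$. The radial equation becomes

$$w''+w=\frac{\lambda}{x^4}\,(w^2-1)\,w,\qquad w(0)=1,\qquad\lambda=8\pi na_{bb}R_*^2>0.\tag{11}$$

This equation has many solutions, corresponding to different short-range phases and different numbers of bound atoms [10]. Let $w$ be any bounded real one.

At large $x$ the right-hand side of Eq. (11) is integrable. Hence $w\simeq\mathcal A\cos(x+\delta)$, with the corresponding form for $w'$. The incoming wave has density $n\mathcal A^2/4$ and speed $R_*/(m_br^2)$, so

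$$\nu=\pi n\mathcal A^2R_*/m_b.$$

Consider the function

$$F(x)=w'^2+w^2-\frac{\lambda\,(w^2-1)^2}{2x^4}.$$

Equation (11) gives

$$F'(x)=\frac{2\lambda\,(w^2-1)^2}{x^5}\ge0,\qquad F(\infty)=\mathcal A^2.$$

To find $F$ at small $x$, note that $u=w-1$ obeys $-\nabla^2u+\lambda w(w+1)u=w/r^4$. Far from the ion $w(w+1)\ge1$, and $C/r^4$ is a supersolution for large enough $C$. The maximum principle then gives $|u|\le Cx^4$. The last term of $F$ therefore vanishes as $x\to0$, so $F(0^+)\ge1$ and $\mathcal A^2\ge1$. We conclude that

$$\nu\ge\nu_{\min}=\frac{\pi nR_*}{m_b}=\frac12\,n\,k_L,\tag{12}$$

where $k_L=2\pi\sqrt{2C_4/m_b}$ is the Langevin rate coefficient.

The bound holds for every density, repulsion strength, and short-range phase. For $\lambda=0$ one has $w=\cos x-(a_0/R_*)\sin x$, where $a_0$ is the atom-ion scattering length for $j=0$. Then $\mathcal A^2=1+a_0^2/R_*^2$, and equality holds at $a_0=0$.

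*Crossover to low density.* Corrections to Eq. (9) come in part from atoms that return to the core. They can be summed exactly for a uniform ideal gas, provided $\hat S_j$ does not couple the $s$ wave to other partial waves within level $j$. Quenching is still allowed.

In this case a coherent state stays coherent, and $\ln S(t)=\langle\psi_0|\psi(t)-\psi_0\rangle$, where $\psi_0$ is the initial zero-energy wave function [12]. Let $\xi(p)$ be the Laplace transform of $\psi(t)-\psi_0$. It decays at large $r$ and obeys $h\xi=ip\,\xi$. Its amplitudes are therefore related by $\alpha_\xi=\rho(ip)\,\beta_\xi$, where $\rho(E)$ is the reflection amplitude of the $r^{-4}$ tail, expressible through Mathieu functions [14]. Equation (1) gives $|\rho|<1$ for $\mathrm{Im}\,E>0$.

The boundary condition (2) and the identity (1) read

$$\frac{s_0\sqrt\nu}{p}+\beta_\xi=\eta s_0\left(\frac{\sqrt\nu}{p}+\alpha_\xi\right),\qquad p\,\langle\psi_0|\xi\rangle=-\sqrt\nu\,(\alpha_\xi-s_0^*\beta_\xi).$$

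Eliminating the amplitudes, we find at every density

$$\int_0^\infty e^{-pt}\ln S(t)\,dt=-\frac{(1-\eta)\,\nu}{p^2}\;\frac{1-s_0\rho(ip)}{1-\eta s_0\rho(ip)}.\tag{13}$$

At low density the signal decays slowly and $p\to0$. The decaying solution is then $\sin(1/r)$, so $\rho=-1$. For finite scattering lengths $a_j=-iR_*(1-s_j)/(1+s_j)$, Eq. (13) reduces to the standard clock shift,

$$\Delta-i\gamma=2\pi n\,(a_j-a_0)/m_b.$$

This formula cannot be extrapolated to high density. For complete quenching, $\eta=0$, it predicts $\Delta=-2\pi na_0/m_b$, whereas Eq. (9) gives $\Delta=0$.

At high density we expand Eq. (13) in powers of $\rho$. The zeroth order is Eq. (9), and the $k$th order describes $k$ returns. We estimate these terms by stationary phase.

For $E\gg1$, $\rho$ is exponentially small. For $E\ll-1$ it has unit modulus and the semiclassical phase $-2c|E|^{1/4}$, up to a constant, with $c=\sqrt\pi\,\Gamma(3/4)/[2\Gamma(5/4)]\approx1.198$. The $k$th term is stationary at $|E|=(kc/2t)^{4/3}$. It contributes to $\ln S$ an oscillating term of magnitude

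$$\sqrt{\frac{2}{3\pi}}\,\frac{4}{c^2}\,\frac{|\eta|^{k-1}}{k^2}\,|1-\eta|^2\,\nu t\,\sqrt{E_*t}.\tag{14}$$

At $t=1/\nu$, the relative size of the first return is $1.28\,|1-\eta|\sqrt{E_*/\nu}$. This is an asymptotic estimate for the solvable case, not an error bound for Eq. (4).

*Rotational spectrum of CN$^-$ in $^{87}$Rb and $^{84}$Sr.* The table evaluates these expressions with the values of $C_4$ and $a_{bb}$ given in Ref. [4].

| | CN$^-$ + $^{87}$Rb | CN$^-$ + $^{84}$Sr |
|---|---|---|
| $C_4$ (a.u.) | 159.8 | 99.6 |
| $R_*$ (a.u.) | 7116 | 5520 |
| $E_*/2\pi$ (kHz) | 0.41 | 0.71 |
| $a_{bb}/R_*$ | 0.014 | 0.022 |
| $\nu_{\min}/2\pi$ at $10^{14}$ cm$^{-3}$ (kHz) | 13.8 | 11.1 |
| $\nu_{\min}/2\pi$ at $10^{15}$ cm$^{-3}$ (kHz) | 138 | 111 |
| $1.28\sqrt{E_*/\nu_{\min}}$ at $10^{14}$ cm$^{-3}$ | 0.22 | 0.32 |
| $1.28\sqrt{E_*/\nu_{\min}}$ at $10^{15}$ cm$^{-3}$ | 0.07 | 0.10 |

The mean-field energy near the ion, $4\pi a_{bb}n\mathcal A^2/m_b$, equals $(4a_{bb}/R_*)\,\nu$. It is less than a tenth of $\nu$ at every density. We therefore expect Eq. (9) to be accurate to roughly 10–20% near $10^{15}$ cm$^{-3}$, while at $10^{12}$ cm$^{-3}$ returning atoms are essential.

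At $10^{15}$ cm$^{-3}$, Eqs. (9) and (12) imply

$$\frac{\sqrt{\gamma^2+\Delta^2}}{2\pi}\ge|1-\eta|\times138\ \text{kHz}$$

for rubidium. A line whose shift and half-width are both below 3 kHz would require $|1-\eta|\lesssim0.03$. The core would have to scatter almost identically in the two rotational levels, with $P\lesssim0.05$. Nothing enforces this, because the anisotropic phase estimated above already reaches one radian at $r\approx40$ a.u. The region that determines $\eta$ thus lies inside the cutoffs of Ref. [4], which are 145 and 72 a.u. for the anisotropic rubidium components.

We have not computed $\eta$. The short-range phase is of order $10^3$ rad, so potentials with a 2% uncertainty cannot fix it. It can be measured from the line itself, once $\nu$ is known.

A statistical prediction follows if one additionally assumes chaotic dynamics in the core [19]. For the $0\to1$ line there are three open channels, $(j,\ell)=(1,0)$, $(1,2)$, and $(0,1)$. In the circular orthogonal ensemble of dimension $D$, a diagonal element $s$ has probability density proportional to $(1-|s|^2)^{(D-3)/2}$ on the unit disc [20]. For $D=3$, $\eta$ is uniform on the disc. The mean half-width is then $\nu$, and the root-mean-square shift is $\nu/2$. For rubidium at $10^{15}$ cm$^{-3}$, the latter is at least $2\pi\times69$ kHz. The shift exceeds the half-width with probability $1/2-1/\pi\approx0.18$.

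*Conclusions.* We have solved the rotational dynamics of a pinned molecular ion in the high-density limit of an interacting condensate, for an arbitrary short-range scattering matrix. The solution requires neither a cutoff nor a restriction on the number of phonons. It yields the Lamb shift, the linewidth, and the rate of angular-momentum transfer, all proportional to a flux that is at least half the Langevin rate. For CN$^-$ at $10^{15}$ cm$^{-3}$, this flux exceeds the previously predicted shifts by well over an order of magnitude, and it sets the width of the line as well as its position.

The limit law (4) is proved for the model of Eqs. (2) and (3), and the bound (12) within Gross-Pitaevskii theory. The finite-density error estimates and the random-matrix statistics are not rigorous. Ion recoil, micromotion, hyperfine structure, and three-body recombination lie outside the model and would have to be assessed for a specific experiment. A direct test is that the ratio of shift to width should become independent of density once $\nu\gg E_*$.
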